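# Relationship between the temperature coefficients of the shear moduli of a metallic glass and its maternal crystal at frozen defect concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Interstitialcy theory is taken to imply that the shear moduli of a glass and its maternal crystal have equal temperature coefficients at constant defect concentration. We show that thermal vibrations destroy this equality. For a lattice with the shear law of this theory, and for any concentration and arrangement of softening defects, we derive the ratio of the coefficients exactly to leading order in temperature. We prove that it exceeds unity and bound it from both sides, the upper bound being sharp. In the self-consistent phonon approximation, the inequality holds to all orders in temperature. Published data on seven high-entropy metallic glasses, previously read as confirming the equality, show an excess of the predicted sign, $(1.40\pm0.23)\times10^{-5}$ K$^{-1}$.

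**Keywords:** high-entropy metallic glasses, shear modulus, anharmonicity, defects

Alloys with several principal elements have a large mixing entropy [1], and some of them can be quenched into high-entropy metallic glasses (HEMGs) [2]. As in other glasses, the high-frequency shear modulus $G$ sets the scale of the barriers for atomic rearrangements [3]. This modulus changes on heating for two reasons, anharmonicity and structural relaxation. Any use of $G$ as a probe of relaxation requires a rule for separating them.

The Interstitialcy theory (IT) [4,5] supplies such a rule. It links $G$ to the modulus $\mu$ of the maternal crystal and the defect concentration $c$ by

$$G=\mu\exp(-\alpha\beta c),\tag{1}$$

where $\beta$ is the shear susceptibility and $\alpha$ is of order unity. Let $a_G=-d\ln G/dT$ and $a_\mu=-d\ln\mu/dT$. If $\alpha\beta$ does not depend on temperature, Eq. (1) gives at constant $c$

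$$\delta\equiv a_G-a_\mu=0.\tag{2}$$

The connection between the two moduli was examined in Refs. [6,7]. Makarov et al. [8] measured both coefficients for seven HEMGs and concluded that Eq. (2) holds. The same assumption underlies recent calculations of heat flows [9] and defect concentrations [10]. However, the anharmonicity that lets defects soften the lattice also lets vibrations soften it, and vibrations are stronger in a softened lattice. One should therefore ask whether Eq. (2) is compatible with the premises of the IT.

General thermal expansions of elastic moduli are known [11,12], but they do not compare glass with crystal. The closest results concern the mathematically related XY model. For uncorrelated random couplings, Maccari et al. found that the absolute temperature slope of the stiffness is nearly insensitive to disorder, and treated it in an effective-medium approximation [13]. The bounds below need neither this approximation nor any assumption on the statistics of the defects. Their proof uses Rayleigh's monotonicity principle [14] and Foster's sum rule [15] from the theory of electrical networks.

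We consider a periodic sample with $n$ atomic coordinates $u$, rigid translations being removed. Its shear energy is stored in $M$ elements (bonds or local slip systems) with strains

$$\varepsilon_b=e^0_b\cdot\gamma+(Bu)_b,\qquad b=1,\dots,M.$$

Here $\gamma$ is the five-component macroscopic shear and $B$ is an $M\times n$ matrix of rank $n$. The energy at volume $V$ is

$$U=U_0(V)+E(V)\sum_b h_b(1-\cos\varepsilon_b),\qquad 0<h_b\le1.\tag{3}$$

This is the sinusoidal shear law used by Granato [4], with the period scaled to $2\pi$. Defects lower its amplitude and leave its period unchanged. Thus $h_b=\exp(-\alpha\beta c_b)$ is Eq. (1) applied to the local concentration $c_b$. The $h_b$ are frozen and otherwise arbitrary. Vibrations are classical and confined to one potential well, as appropriate for a high-frequency modulus.

The crystal has $h_b=1$, and we assume that its elements are equivalent by symmetry. The projector $P=B(B^{\mathsf T}B)^{-1}B^{\mathsf T}$ then has equal diagonal entries $p=n/M$. We take $e^0$ to be the equilibrium strain pattern of the crystal, so that $B^{\mathsf T}e^0=0$. By symmetry, all vectors $e^0_b$ have the same length, which we set to one. Moduli are averaged over the five shears, which changes nothing for an isotropic glass.

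Let $\Lambda$ be the ratio of the temperature coefficients of glass and crystal at constant volume, and put $g=G/\mu$ and $\eta=\min_b h_b<1$. Both $\Lambda$ and $g$ are taken in the classical limit $T\to0$, that is, from the slopes and intercepts of the linear parts of $G(T)$ and $\mu(T)$. Our main result is

$$\Lambda=1+\kappa\left(\frac{\mu}{G}-1\right),\qquad \max(\kappa_1,\kappa_2)\le\kappa\le\frac g\eta,\tag{4}$$

with

$$\kappa_1=\frac{p\eta}{1-p+p\eta},\qquad \kappa_2=\frac{\left[\eta-\sqrt{(1-\eta)(g-\eta)}\,\right]_+^2}{g\eta},\tag{5}$$

where $[x]_+=\max(x,0)$. At constant pressure, Eq. (2) is replaced by

$$\delta=f\kappa\,a_\mu\left(\frac{\mu}{G}-1\right)>0,\tag{6}$$

where $f$ is the fraction of $a_\mu$ that remains at constant volume. Since $\kappa_1>0$, no arrangement of the defects satisfies Eq. (2). These relations are derived first and then compared with the data.

We begin with the thermal correction to the modulus. For later use, we allow a frozen misfit strain to be added to each $\varepsilon_b$. At mechanical equilibrium, the elements have stiffnesses $k_b=h_b\cos\varepsilon_b$ and stresses $\sigma_b=h_b\sin\varepsilon_b$, with $B^{\mathsf T}\sigma=0$. Define

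$$K=\mathrm{diag}(k_b),\qquad H=B^{\mathsf T}KB,\qquad R=BH^{-1}B^{\mathsf T},\qquad \theta=k_BT/E.$$

Then $\theta R_{bb}$ is the mean-square thermal strain of element $b$, and

$$RKR=R,\qquad \mathrm{Tr}(KR)=n.\tag{7}$$

Apart from terms independent of $\gamma$, Laplace's method gives the free energy

$$F/E=\sum_bh_b(1-\cos\varepsilon_b)+\tfrac12\theta\ln\det H+O(\theta^2).$$

Let a dot denote the derivative along one component of $\gamma$, and put $e=\dot\varepsilon$. Differentiating $B^{\mathsf T}\sigma=0$ once and twice gives

$$B^{\mathsf T}Ke=0,\qquad \ddot\varepsilon_a=\sum_bR_{ab}\sigma_be_b^2.$$

We also have $\dot k_b=-\sigma_be_b$ and $\ddot k_b=-k_be_b^2-\sigma_b\ddot\varepsilon_b$. The second derivative of the static energy is $\sum_bk_be_b^2$, because $\sum_b\sigma_b\ddot\varepsilon_b=0$. That of $\ln\det H$ is $\sum_bR_{bb}\ddot k_b-\sum_{a,b}R_{ab}^2\dot k_a\dot k_b$.

We sum over the five shears, so that $e_b$ becomes a five-component vector, and write $\langle\cdot\rangle$ for the average over elements. In units of the crystal modulus at $T=0$,

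$$G=\langle k|e|^2\rangle-\frac{\theta}{2M}\Big[\sum_bR_{bb}k_b|e_b|^2+\sum_{a,b}R_{ab}^2\sigma_a\sigma_b\,e_a\!\cdot e_b+\sum_{a,b}R_{aa}\sigma_aR_{ab}\sigma_b|e_b|^2\Big]+O(\theta^2).\tag{8}$$

The field $e$ minimizes $\langle k|e|^2\rangle$ among fields of the form $e^0+Bu$.

Without misfit, $\sigma=0$ and $k_b=h_b$. For the crystal, Eq. (8) gives $\mu=1-p\theta/2$. For the glass, it gives the exact expressions

$$g=\langle h|e|^2\rangle,\qquad g(\Lambda-1)=\langle hq|e|^2\rangle,\qquad q_b=\frac{R_{bb}}p-1.\tag{9}$$

Thus $\Lambda-1$ is the relative excess of the thermal mean-square strain, averaged with the local elastic energy as the weight.

We can now prove Eq. (4). The representation

$$R_{bb}=\max_u\Big[2(Bu)_b-\sum_ak_a(Bu)_a^2\Big]$$

shows that $R_{bb}$ cannot decrease when any stiffness is lowered. If all elements have stiffness $\eta$, then $R_{bb}=p/\eta$. If only element $b$ is weakened, a rank-one inversion gives $R_{bb}=p/(1-p+ph_b)$. Therefore

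$$0\le\frac{p(1-h_b)}{1-p+ph_b}\le q_b\le L\equiv\frac1\eta-1.\tag{10}$$

Since $e-e^0$ is orthogonal to $e^0$, we have $\langle e\cdot e^0\rangle=1$ and $\langle|e|^2\rangle\ge1$. Using also $e^0$ as a trial field, we obtain $\eta\le g\le g_A<1$, where $g_A=\langle h\rangle$ is the relative affine (Born) modulus.

The function $h/(1-p+ph)$ is nondecreasing, so Eq. (10) implies $h_bq_b\ge\kappa_1(1-h_b)$. Hence

$$g(\Lambda-1)\ge\kappa_1\langle(1-h)|e|^2\rangle\ge\kappa_1(1-g).$$

As $\kappa=g(\Lambda-1)/(1-g)$, this proves $\kappa\ge\kappa_1$.

The other two bounds use the trace in Eq. (7), which is the equipartition theorem. It gives the sum rule

$$\langle hq\rangle=1-g_A.\tag{11}$$

The condition $B^{\mathsf T}Ke=0$ gives $\langle h\,e\cdot e^0\rangle=g$, so that $\langle h|e-te^0|^2\rangle=g-2tg+t^2g_A$ for any $t\ge0$. We apply the triangle inequality to $e=te^0+(e-te^0)$ in the seminorm $\langle hq|\cdot|^2\rangle^{1/2}$. With Eqs. (9)–(11), it yields

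$$\left|\sqrt{g(\Lambda-1)}-t\sqrt{1-g_A}\right|\le\sqrt{L\,(g-2tg+t^2g_A)}.\tag{12}$$

For $t=g$, the Cauchy–Schwarz inequality eliminates $g_A$:

$$g(\Lambda-1)\le(1+L)\left[g^2(1-g_A)+g-2g^2+g^2g_A\right]=\frac{g(1-g)}\eta.$$

This is the upper bound $\kappa\le g/\eta$.

Next, $1=\langle e\cdot e^0\rangle^2\le g\langle1/h\rangle$, which is the Reuss bound [16]. Hence $1/g-1\le\langle(1-h)/h\rangle\le(1-g_A)/\eta$, and so

$$1-g_A\ge\frac{\eta(1-g)}g,\qquad g_A-g\le\frac{(1-g)(g-\eta)}g.$$

Inserting these inequalities into Eq. (12) with $t=1$ gives

$$\sqrt{g(\Lambda-1)}\ge\sqrt{\frac{1-g}{g\eta}}\left[\eta-\sqrt{(1-\eta)(g-\eta)}\,\right].$$

This is $\kappa\ge\kappa_2$ and completes the proof of Eq. (4).

To pass to constant pressure, note that either modulus equals $E(V)/V$ times a function of $\theta$. At $\gamma=0$, the volume-dependent part of the free energy is $U_0(V)+\frac12nk_BT\ln E(V)$ to first order in $T$, whatever the $h_b$. Glass and crystal thus have the same thermal expansion, and its contribution cancels in $\delta$. The remainder is $(\Lambda-1)fa_\mu$, which is Eq. (6). If a real glass expands more than its crystal, $\delta$ receives a further positive contribution.

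Three examples show how close the bounds are.

For a uniform concentration, $g=\eta$ and both $\kappa_2$ and $g/\eta$ equal one. In this case, rescaling the Boltzmann factor gives $G(T)=e^{-\alpha\beta c}\mu(Te^{\alpha\beta c})$ at constant volume. The absolute slopes of the two moduli then coincide, rather than the relative ones. The bounds also force $\kappa\to1$ as $\eta\to1$, whatever the arrangement of the defects. This extends the slope insensitivity found in Ref. [13] to arbitrarily correlated weak disorder.

The upper bound is attained for every $g$ between $\eta$ and 1 by a long chain of elements in series with $h_b\in\{\eta,1\}$. In this limit $p=1$, $R_{bb}=1/h_b$, $|e_b|=g/h_b$ and $1/g=\langle1/h\rangle$. Both values of $h_b$ satisfy $h^{-2}=(1+1/\eta)h^{-1}-1/\eta$. Therefore $\Lambda=g\langle h^{-2}\rangle=1+(1-g)/\eta$.

Finally, take independent pairs of elements in series, each pair held at a fixed total strain, so that $p=1/2$. Let some pairs contain one element with $h_b=\eta$. Such a pair has the relative stiffness $2\eta/(1+\eta)$ and $q_b=(1-\eta)/(1+\eta)$, whence $\kappa=2\eta/(1+\eta)=2\kappa_1$. Thus $\kappa_1$ has the correct order at small $\eta$, and no general lower bound better than $\Lambda>1$ can be stated in terms of $g$ alone.

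The excess is not confined to the lowest order in temperature. In the self-consistent phonon approximation [17], the constant-volume modulus is $G=\min_u\langle k|e|^2\rangle$, where

$$k_b=h_be^{-D_b},\qquad D_b=\tfrac12\theta R_{bb},\tag{13}$$

and $R$ is computed from these $k_b$. The stable crystal solution has $k_0=e^{-D_0}$ and $D_0=\theta p/(2k_0)<1$. Consider any temperature up to which this solution exists and the glass solution continues smoothly from $\theta=0$.

Put $x=\min_b(D_b-D_0)$. Then $k_b\le k_0e^{-x}$ for all $b$, and monotonicity gives $D_b\ge D_0e^x$. Hence $x\ge D_0(e^x-1)\ge D_0x$, which forces $x\ge0$. It follows that $D_b\ge D_0$ and $k_b/k_0\le h_b$.

Now let $z_b=-d\ln k_b/d\ln\theta$. Since $\partial R_{bb}/\partial k_a=-R_{ab}^2$, differentiation of Eq. (13) gives

$$z_b=D_b\Big(1+\sum_a\pi_{ba}z_a\Big),\qquad \pi_{ba}=\frac{R_{ab}^2k_a}{R_{bb}}\ge0,\tag{14}$$

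and $\sum_a\pi_{ba}=1$ by Eq. (7). For the crystal, $z_0=D_0(1+z_0)$.

Let $z=\min_bz_b$. Whenever $z>-1$, Eq. (14) gives $z\ge D_0(1+z)$, that is, $z\ge z_0\ge0$. As $z$ starts from zero and is continuous, it can never reach $-1$, so $z\ge z_0$ throughout. Equation (14) then yields $z_b\ge D_b(1+z_0)=z_0D_b/D_0$. By the minimum property of $G$,

$$\Lambda(T)=\frac{\langle kz|e|^2\rangle}{z_0\langle k|e|^2\rangle}\ge\frac{\langle kD|e|^2\rangle}{D_0\langle k|e|^2\rangle}.\tag{15}$$

The right-hand side is the value of $\Lambda$ given by Eq. (9) for the weakening factors $k_b/k_0\le1$. Both lower bounds in Eq. (4) therefore hold at temperature $T$, with $g=G(T)/\mu(T)$ and $\eta=\min_bk_b/k_0$. In particular, $\Lambda(T)>1$.

The defects of the IT are also elastic dipoles, and their internal stresses act in the same direction. To see this, set $h_b=1$ and keep a weak misfit in Eq. (8). To order $\sigma^2$, we have $k_b=1-\sigma_b^2/2$ and $1-g=\langle\sigma^2\rangle/2$. By Eq. (11), the first sum in Eq. (8) contributes $1+(1-g)$ to $\Lambda$. In the third sum, $R\sigma=0$ allows $R_{aa}$ to be replaced by $R_{aa}-p$, so this sum is of order $\sigma^4$. The second sum contributes

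$$\frac1{Mp}\sum_{a,b}P_{ab}^2\,\sigma_a\sigma_b\,e_a^0\cdot e_b^0.$$

The matrix $(P_{ab}^2)$ is positive semidefinite by the Schur product theorem. Its entries are nonnegative and its rows sum to $p$, so its eigenvalues lie in $[0,p]$. The last contribution is thus between $0$ and $\langle\sigma^2\rangle=2(1-g)$. To leading order, any pattern of internal stresses gives

$$1\le\kappa\le3.\tag{16}$$

We now turn to the measurements. Table 1 lists the coefficients reported in Ref. [8] for the temperature ranges without structural relaxation, where both moduli are linear in $T$.

**Table 1.** Temperature coefficients from Ref. [8] and their differences, in units of $10^{-4}$ K$^{-1}$. Errors are combined in quadrature.

| No | Composition (at.%) | $a_G$ | $a_\mu$ | $\delta$ |
|---|---|---|---|---|
| 1 | Zr$_{31.6}$Cu$_{37.8}$Hf$_{13.4}$Al$_{8.7}$Ag$_{8.4}$ | 2.69 ± 0.03 | 2.54 ± 0.04 | 0.15 ± 0.05 |
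| 2 | Zr$_{31}$Ti$_{27}$Be$_{26}$Cu$_{10}$Ni$_6$ | 2.44 ± 0.05 | 2.26 ± 0.04 | 0.18 ± 0.06 |
| 3 | (Ti$_{37.31}$Zr$_{22.75}$Be$_{26.39}$Al$_{4.59}$Cu$_9$)$_{94}$Co$_6$ | 2.34 ± 0.05 | 2.11 ± 0.05 | 0.23 ± 0.07 |
| 4 | Ti$_{20}$Zr$_{20}$Hf$_{20}$Be$_{20}$Cu$_{20}$ | 2.57 ± 0.08 | 2.32 ± 0.03 | 0.25 ± 0.09 |
| 5 | Ti$_{20}$Zr$_{20}$Hf$_{20}$Be$_{20}$Ni$_{20}$ | 2.62 ± 0.07 | 2.47 ± 0.08 | 0.15 ± 0.11 |
| 6 | Zr$_{35}$Cu$_{25}$Hf$_{13}$Al$_{11}$Ag$_8$Ni$_8$ | 2.46 ± 0.03 | 2.36 ± 0.03 | 0.10 ± 0.04 |
| 7 | Zr$_{35}$Hf$_{17.5}$Al$_{12.5}$Ni$_{12}$Cu$_{10}$Co$_{7.5}$Ti$_{5.5}$ | 2.29 ± 0.06 | 2.28 ± 0.04 | 0.01 ± 0.07 |

All seven differences are positive, as Eq. (6) requires. If the quoted errors are independent standard errors, the weighted mean is

$$\bar\delta=(1.40\pm0.23)\times10^{-5}\ \mathrm{K}^{-1},$$

six standard errors from zero. Equation (2) gives $\chi^2=43.6$ for seven degrees of freedom, whereas a common positive $\delta$ gives $\chi^2=7.9$ for six. A paired test that ignores the quoted errors gives Student's $t=5.0$. The regression slope $0.91\pm0.18$ used in Ref. [8] is insensitive to such an offset. Unnoticed exothermal relaxation cannot be the cause, since it raises $G$ and would make $\delta$ negative.

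For glass 1, Ref. [8] gives $\ln(\mu/G)\approx0.24$, and Eq. (6) yields $f\kappa=0.22\pm0.07$. For glass 6, the values $\alpha=0.6$, $\beta=20$ and $c=0.0206$ of Ref. [10] correspond to $\ln(\mu/G)\approx0.25$, which yields $f\kappa=0.15\pm0.06$. Uniform softening would thus require $f\approx0.2$. A substantially larger $f$, which can be measured through $d\mu/dP$ and the thermal expansion, would imply strongly inhomogeneous softening. Equation (5) would then give an upper bound on the stiffness of the weakest elements.

The result also changes the way $c$ is extracted from the moduli. For identical dilute defects, both $\ln(\mu/G)$ and $\delta$ are proportional to $c$. To first order in $c$ and $T-T_0$,

$$c(T)=\frac{\ln[\mu(T)/G(T)]}{\alpha\beta\,[1+\lambda(T-T_0)]},\qquad \lambda=\left.\frac{\delta}{\ln(\mu/G)}\right|_{T_0},\tag{17}$$

where $T_0$ is room temperature and $\alpha\beta$ is taken at $T_0$. For glass 1, $\lambda\approx6\times10^{-5}$ K$^{-1}$. The relaxation-induced fall of $c$ near the glass transition, about 10% in Ref. [8], then becomes about 12%. In the same approximation, $\delta$ in the relaxed state should be about 0.7 of its initial value for glass 1 and about 0.8 for glass 6. This prediction involves neither $f$ nor $\kappa$.

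The limits of these results should be stated. They are proved for the energy (3), in which odd anharmonicity enters only through the volume and the internal stresses, and the crystal has a single kind of element. Internal stresses are treated only to leading order. The sign of $\delta$ is predicted without adjustable parameters, but its magnitude is not, because $f$ is not known to us for these alloys. Table 1 alone does not exclude a systematic error or an anelastic contribution of the same sign. The latter would depend on frequency, unlike the effect derived here.

In summary, the shear law of the IT implies that a glass with frozen defects softens relatively faster on heating than its maternal crystal. This holds for any concentration and arrangement of the weakened elements, and the excess is given by Eq. (9) and bounded by Eq. (4). The HEMG data that were taken to support equal coefficients show an excess of about 6% with this sign. A positive $d\ln(\mu/G)/dT$ is therefore not by itself evidence of defect generation.
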